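# The Gaudin Bethe ansatz is complete for arbitrary highest weights after adding a fixed set of factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\mathfrak{sl}_2$ and generic marked points, the number of critical orbits of the master function equals the tensor product multiplicity, and the Bethe vectors form a basis. For $\mathfrak{sl}_p$ with $p\ge3$ this is false in general. We prove that it holds for every tensor product containing a fixed list of fundamental modules. The list depends only on $p$ and is empty for $p=2$. The other factors are arbitrary in number and in highest weight. For $\mathfrak{sl}_3$, two copies of $\mathbb C^3$ suffice. We also prove the statement for every simple Lie algebra when all factors but one are minuscule.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra, with $(\alpha,\alpha)=2$ for short roots. Let $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^n)$ be a list of dominant integral weights, and let $L=\bigotimes_j L(\lambda^j)$. Let
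$$\mu=\sum_j\lambda^j-\sum_{a=1}^m\beta_a$$
be dominant, where the $\beta_a$ are simple roots. Write $M(\boldsymbol\lambda,\mu)$ for the dimension of the space $\operatorname{Sing}L[\mu]$ of singular vectors of weight $\mu$.

For distinct $z_1,\dots,z_n\in\mathbb C$, the *master function* is
$$\Phi(t)=\prod_{a<b}(t_a-t_b)^{(\beta_a,\beta_b)}\prod_{a,j}(t_a-z_j)^{-(\beta_a,\lambda^j)}.$$
Its critical points are taken off the hyperplanes that occur with nonzero exponent. They form orbits under permutations of variables with equal $\beta_a$. Each orbit gives a *Bethe vector* in $\operatorname{Sing}L[\mu]$ [RV].

We call $\boldsymbol\lambda$ **complete** if the following holds for every such $\mu$ and generic $z$: the function $\Phi$ has exactly $M(\boldsymbol\lambda,\mu)$ critical orbits, all are nondegenerate, and their Bethe vectors form a basis of $\operatorname{Sing}L[\mu]$.

### Previous results

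- For $\mathfrak{sl}_2$, every list is complete. This is due to Scherbak and Varchenko [ScV]. It is the main theorem of [S1], where it is reproved by Schubert calculus.
- For $\mathfrak{sl}_p$, Mukhin and Varchenko [MV2] proved completeness for products of the first and last fundamental modules. For $\mathfrak{sl}_4$ they treated all fundamental modules.
- In types $B$, $C$, $D$ and $G_2$, Bethe vectors give a basis when all factors but one are the vector representation, which for $G_2$ means the 7-dimensional one [LMV, LM].
- Completeness **fails** in general. For the $\mathfrak{sl}_3$ list $(2\omega_1+3\omega_2,\,49\omega_1)$ and $\sum\beta_a=2\alpha_1+\alpha_2$, the multiplicity is 1 and there are no critical points [MV3].
- For arbitrary weights, Mukhin, Tarasov and Varchenko [MTV] and Rybnikov [Ry] parametrize the Gaudin spectrum by differential operators or opers. These need not come from critical points, so those theorems do not give completeness in the sense above.

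The introduction of [CCL] gives a recent account of the problem.

Completeness for products of symmetric powers is asserted in [S1, §5] and [S2]. The argument in [S1] checks the two-point problem for two symmetric powers. Iterating it requires one arbitrary factor, which is the situation of the counterexample. We neither use nor prove that assertion.

### New results

Put $N_k(p)=2p^{2(p-1-k)}$ for $1\le k\le p-2$.

**Theorem A.** *Let $\mathfrak g=\mathfrak{sl}_p$. Suppose that for each $k=1,\dots,p-2$ the module $\Lambda^k\mathbb C^p$ occurs at least $N_k(p)$ times among the factors of $L$. The other factors are arbitrary. Then $\boldsymbol\lambda$ is complete. Moreover, for generic $z$, the numbers $t_1,\dots,t_m,z_1,\dots,z_n$ are pairwise distinct at every critical point.*

For $p=2$ the hypothesis is empty, and this is the theorem of [ScV, S1]. For every $p$, tensoring with one fixed list of modules removes all counterexamples. To my knowledge, no earlier completeness theorem in rank at least two allows even two arbitrary factors.

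**Theorem B.** *For $\mathfrak{sl}_3$, the conclusions of Theorem A hold as soon as $\mathbb C^3$ occurs twice, or its dual occurs twice.*

**Theorem C.** *Let $\mathfrak g$ be any simple Lie algebra. If $\boldsymbol\lambda$ is complete and $\omega$ is minuscule, then $(\boldsymbol\lambda,\omega)$ is complete. In particular, a list is complete if all its weights but at most one are minuscule.*

Theorem C covers all exterior powers in type $A$, the spin and half-spin modules, and the minuscule modules of $E_6$ and $E_7$.

**A hypothesis of this kind is necessary in Theorem A.** Suppose all weights of an auxiliary list are orthogonal to two adjacent roots $\alpha_k,\alpha_{k+1}$. Add the weights $2\omega_k+3\omega_{k+1}$ and $49\omega_k$, and take $\sum\beta_a=2\alpha_k+\alpha_{k+1}$. The master function and the multiplicity are then those of the counterexample. So the auxiliary list must involve at least one of any two adjacent nodes of the Dynkin diagram. In particular, for $p\ge4$ no number of copies of $\mathbb C^p$ alone suffices. We do not claim that the numbers $N_k(p)$ are optimal.

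## 2. A criterion for completeness

We use the following known facts, for dominant $\mu$.

- **(F1)** All critical points are isolated [MV1, Lemma 2.1].
- **(F2)** The Bethe vector of an isolated critical point is nonzero ([V2]; see also [LMV, §2]). Its Shapovalov square is the Hessian of $\log\Phi$. Bethe vectors of different orbits are orthogonal [V1].
- **(F3)** For $\mathfrak{sl}_p$, the number of critical orbits, counted with multiplicity, is at most $M(\boldsymbol\lambda,\mu)$ [MV1, Theorem 5.13; BMV].

**Lemma 1.** *Suppose that for each $\mu$ there is some $z$ with $M(\boldsymbol\lambda,\mu)$ nondegenerate critical orbits. Then $\boldsymbol\lambda$ is complete.*

*Proof.* Nondegenerate critical points persist under small changes of $z$. The hypothesis is a constructible condition on $z$, so it holds for generic $z$. By (F2), the corresponding Bethe vectors are orthogonal and non-isotropic, so they form a basis. A further orbit would give a nonzero vector orthogonal to this basis, which is impossible. ∎

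## 3. Spaces of polynomials

In §§3–7, weights are partitions with at most $p$ parts. We write $\square=(1)$, and
$$\lambda_{[i]}=\lambda_p+\lambda_{p-1}+\dots+\lambda_{p+1-i}.$$

Let $X_\mu$ be the Schubert cell of $p$-dimensional spaces $V\subset\mathbb C[x]$ whose elements have degrees $d_i=\mu_{p+1-i}+i-1$, for $1\le i\le p$. The *degree flag* of $V$ is $V_i=\{f\in V:\deg f\le d_i\}$.

The space $V$ has *type* $\lambda$ at $s\in\mathbb C$ if the orders of vanishing of its elements at $s$ are $e_i=\lambda_{p+1-i}+i-1$. The monic Wronskian $\operatorname{Wr}(V)$ then has order $|\lambda|$ at $s$. The map $\operatorname{Wr}:X_\mu\to\mathbb C^{|\mu|}$ is finite ([EH]; see [KP, §1.1]).

Suppose $r=|\mu|-\sum|\lambda^j|\ge0$. Let $X=X(\boldsymbol\lambda,\mu)$ be the closure in $X_\mu\times\mathbb C^n$ of the set of pairs $(V,z)$ such that the $z_j$ are distinct and the type of $V$ at $z_j$ contains $\lambda^j$. On $X$ we have monic polynomials
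$$y_i=\operatorname{Wr}(V_i)\Big/\prod_j(x-z_j)^{\lambda^j_{[i]}}\quad(1\le i\le p),\qquad Y=y_1\cdots y_{p-1}.$$

The polynomial $y_p$ has degree $r$, and the map $(z,y_p):X\to\mathbb C^n\times\mathbb C^r$ is finite. The condition at $z_j$ has codimension $|\lambda^j|$, so every component of $X$ has dimension at least $n+r$. Hence **every component of $X$ has dimension $n+r$ and maps onto $\mathbb C^{n+r}$**.

Let $X^\circ\subset X$ be the open set where $y_p\prod_j(x-z_j)$ is squarefree and coprime to $Y$. On $X^\circ$ the type at $z_j$ is exactly $\lambda^j$. A point of $X^\circ$ is **simple** if $Y$ is also squarefree.

A list $\boldsymbol\lambda$ is **good** if simple points are dense in $X(\boldsymbol\lambda,\mu)$ for every $\mu$ with $r=0$. Equivalently, for generic $z$, all points over $z$ are simple.

We will sometimes leave the points of type $\square$ unlabelled. Forgetting $r$ such points gives a finite surjection
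$$X((\boldsymbol\lambda,\square^r),\mu)\longrightarrow X(\boldsymbol\lambda,\mu)\tag{1}$$
between varieties of the same pure dimension. It preserves both $Y$ and $y_p\prod_j(x-z_j)$. So $X^\circ$ is dense on one side if and only if it is dense on the other, and the same holds for the set of simple points.

For $r=0$ we use two more known facts.

- **(F4)** For distinct real $z_j$, exactly $M(\boldsymbol\lambda,\mu)$ points of $X$ lie over $z$ [MTV].
- **(F5)** If $(V,z)$ is simple, then the roots of the $y_{p-k}$, taken as the variables with $\beta_a=\alpha_k$, form a critical point of $\Phi$. Different spaces $V$ give different orbits [MV1, §5; S2, Theorem 1].

Real points are Zariski dense, so the count in (F4) holds for generic $z$. If $\boldsymbol\lambda$ is good, (F5) then gives $M(\boldsymbol\lambda,\mu)$ orbits, and they are nondegenerate by (F3). By Lemma 1, **a good list satisfies all conclusions of Theorem A**. It remains to prove goodness.

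## 4. Bethe roots avoid the marked points

The results of this section hold for arbitrary weights. Let $\Delta_\kappa(V)$ denote the Plücker coordinates of $V$ in the basis $x^j/j!$, indexed by partitions $\kappa$. If $V\in X_\mu$ has type $\tau$ at 0, then $\Delta_\tau$ and $\Delta_\mu$ are nonzero, and $\Delta_\kappa=0$ unless $\tau\subseteq\kappa\subseteq\mu$.

We use a theorem of Karp and Purbhoo [KP, Theorem 1.3(v)]. Let $V\in X_\mu$ and $\operatorname{Wr}(V)=\prod_{j=1}^N(x+\zeta_j)$. Define elements of $\mathbb C[S_N]$ by
$$P_A^\kappa=\sum_{\sigma\in S_A}\chi^\kappa(\sigma)\sigma,\qquad B^\kappa=\sum_{A\subseteq[N],\ |A|=|\kappa|}P^\kappa_A\prod_{j\notin A}\zeta_j .$$
Then the Specht module $S^\mu$ contains a vector $\psi\ne0$ with $B^\kappa\psi=\Delta_\kappa(V)\psi$ for all $\kappa$, for a suitable common scaling of the $\Delta_\kappa$.

**Proposition 2.** *Let $s\in\mathbb R$. Suppose all roots of $\operatorname{Wr}(V)$ lie in $(-\infty,s]$, or all lie in $[s,\infty)$. If $V$ has type $\tau$ at $s$, then $\operatorname{ord}_s\operatorname{Wr}(V_i)=\tau_{[i]}$ for all $i$.*

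*Proof.* After an affine change of variable, we may assume $s=0$, $\zeta_1=\dots=\zeta_a=0$ with $a=|\tau|$, and $\zeta_j>0$ for $j>a$. We first show that
$$\Delta_\kappa(V)\neq0\quad\text{whenever }\tau\subseteq\kappa\subseteq\mu.\tag{2}$$

Only sets $A\supseteq[a]$ contribute to $B^\kappa$. Each $P_A^\kappa$ is a positive multiple of an orthogonal projection. Since $\Delta_\tau\ne0$, the vector $\psi$ lies in the $\tau$-isotypic component $H$ of $S^\mu$ for $S_a$.

Suppose $\Delta_\kappa=0$. Then $P^\kappa_A\psi=0$ for every $A\supseteq[a]$ of size $b=|\kappa|$. Let $S'$ be the symmetric group on $\{a+1,\dots,N\}$ and put $P=P^\kappa_{[b]}$. Then $\psi$ lies in the $S'$-stable subspace
$$K=\{\phi\in H: P\sigma\phi=0\text{ for all }\sigma\in S'\}.$$

The Jucys–Murphy elements $J_j=\sum_{i<j}(i\,j)$ preserve $H$ and commute with $P$. For $\sigma\in S'$ we have $\sigma J_j-J_{\sigma(j)}\sigma\in\mathbb C[S']$. So $K$ is stable under all $J_j$. It is therefore spanned by Young basis vectors $v_T$, where the first $a$ entries of the standard tableau $T$ fill $\tau$ (see [OV]).

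By Young's formula, if $v_T\in K$, $j>a$, and $T'=(j\ j{+}1)T$ is standard, then $v_{T'}\in K$. Such exchanges connect all standard fillings of $\mu/\tau$. Since $K\neq0$, it contains some $v_T$ whose first $b$ entries fill $\kappa$. But then $Pv_T\ne0$, a contradiction. This proves (2).

Apply (2) to the minor with columns $e_1,\dots,e_i,d_{i+1},\dots,d_p$. In a basis adapted to the degree flag, this minor is block triangular. So the minor of $V_i$ in columns $e_1,\dots,e_i$ is nonzero. The orders of $V_i$ at 0 form a subset of $\{e_1,\dots,e_p\}$, so they are exactly $e_1,\dots,e_i$. ∎

**Corollary 3.** *The set $X^\circ$ is dense in $X$. For $p\le2$, every list is good.*

*Proof.* By (1) we may assume $r=0$. The locus $y_i(z_j)=0$ has closed image in $\mathbb C^n$. By Proposition 2, this image misses every tuple of distinct real numbers whose largest entry is $z_j$. So the locus has dimension less than $n$, and $X^\circ$ is dense.

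For $p=1$ we have $Y=1$. For $p=2$, the orders of $V$ away from the $z_j$ are $0$ and $1$, so $y_1$ has no multiple root there. ∎

## 5. Reduction to two arbitrary factors

The next lemma makes the bounds in Theorem A independent of the number of factors.

**Lemma 4.** *Let $\mathbf A,\mathbf B$ be lists and $\lambda$ a partition. Suppose $(\mathbf A,\mathbf B)$ is good, and $(\mathbf A,\nu,\lambda)$ is good for every partition $\nu$. Then $(\mathbf A,\mathbf B,\lambda)$ is good.*

*Proof.* Suppose the list $\boldsymbol\lambda=(\mathbf A,\mathbf B,\lambda)$, of length $n$, fails to be good for some $\mu$. By Corollary 3, the closed set
$$\{(V,z,t)\in X\times\mathbb C:\ t\text{ is a multiple root of }Y\}$$
has an irreducible component $Z$ that is finite and surjective over $\mathbb C^n$.

Choose $b\in\mathbb C^{n-1}$ generic for the list $(\mathbf A,\mathbf B)$, simultaneously for all partitions at infinity. Take points $(V^\varepsilon,(\varepsilon b,1),t_\varepsilon)\in Z$ along a sequence $\varepsilon\to0$. By finiteness we may assume that they converge to a point $(V^0,(0,\dots,0,1),t_0)\in Z$.

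*Claim: $t_0\notin\{0,1\}$.*

The Wronskian of $V^0$ has no roots other than 0 and 1, so Proposition 2 applies at both points. The type at 1 is $\lambda$. Hence $Y(1)\ne0$ and $t_0\ne1$.

Let $\tau$ be the type of $V^0$ at 0. By Proposition 2, exactly $\tau_{[i]}$ roots of $\operatorname{Wr}(V_i^\varepsilon)$ tend to 0.

Pass to a subsequence along which the rescaled spaces $\{f(\varepsilon x):f\in V_i^\varepsilon\}$ converge in the Grassmannian, to $G_i$ say. Put $V'=G_p$. The roots of $\operatorname{Wr}(G_i)$ are the finite limits of the roots of $\operatorname{Wr}(V_i^\varepsilon)$ divided by $\varepsilon$. Therefore
$$\deg\operatorname{Wr}(G_i)\le\tau_{[i]}.\tag{3}$$
Moreover, $V'$ has the types $(\mathbf A,\mathbf B)$ at $b$, and $V'\in X_{\tau'}$ for some $\tau'$ with $|\tau'|=|\tau|$.

Rescaling multiplies $\Delta_\kappa$ by $\varepsilon^{|\kappa|}$, up to a common factor. So it preserves the ratio $\Delta_\tau/\Delta_{\tau'}$. This ratio stays bounded because $\Delta_{\tau'}(V')\ne0$. Since $\Delta_\tau(V^0)\neq0$, we get $\Delta_{\tau'}(V^0)\ne0$. Thus $\tau'\supseteq\tau$, and so $\tau'=\tau$.

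An $i$-dimensional subspace of $V'\in X_\tau$ has Wronskian of degree at least $\tau_{[i]}$, with equality only for $V'_i$. So equality holds in (3) and $G_i=V_i'$. In particular, every root of $\operatorname{Wr}(V_i^\varepsilon)$ that tends to 0 is $O(\varepsilon)$.

If $t_0=0$, then a limit point of $t_\varepsilon/\varepsilon$ is a multiple root of the polynomial $Y$ of $(V',b)$. This contradicts the choice of $b$ and proves the claim.

The map $Z\to\mathbb C^n$ is open in the classical topology, because it is finite and $Z$ has pure dimension $n$. So arbitrarily near our limit point there is a point $(V,(w,0,\dots,0,1),t)\in Z$, where the $\mathbf B$-points are all at 0 and the positions $w$ of the $\mathbf A$-points are small and generic.

This $V$ has types $\mathbf A$ at $w$, type $\lambda$ at 1, and one of finitely many types $\nu$ at 0. By the claim, $t$ differs from all these points. It is a multiple root of $\prod_{i<p}\operatorname{Wr}(V_i)$. But by affine invariance, $(w,0,1)$ is a generic configuration for each of the good lists $(\mathbf A,\nu,\lambda)$. This is a contradiction. ∎

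Empty partitions are allowed, so induction on the length of $\mathbf B$ gives:

**Corollary 5.** *If $(\mathbf A,\nu,\lambda)$ is good for all $\nu$ and $\lambda$, then every list containing $\mathbf A$ is good.*

## 6. Proof of Theorem A

Let $\mathbf A_p$ be the list with $N_k(p)$ copies of $(1^k)$ for each $1\le k\le p-2$. We prove by induction on $p$ that every list containing $\mathbf A_p$ is good. Corollary 3 settles $p\le2$.

Let $p\ge3$. By Corollary 5 it suffices to treat $(\mathbf A_p,\nu,\lambda)$. Using (1), leave the $r=N_1(p)$ copies of $\square$ in $\mathbf A_p$ unlabelled. The remaining list $\boldsymbol\lambda$ has length $n=2(1+p^2+\dots+p^{2(p-3)})$, so
$$r\ge p(p-1)n.\tag{4}$$

Suppose simple points are not dense in $X=X(\boldsymbol\lambda,\mu)$. Then there is a nonempty open set $O\subset X^\circ$ on which $Y$ has a multiple root. We will deform a point of $O$ to a simple point, which is a contradiction.

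### The deformation bundle

For $(V,z)\in X^\circ$, put $D=\{z_1,\dots,z_n,\infty\}$ and $\operatorname{ord}_\infty=-\deg$. Let $E=E(V)$ be the sheaf on $\mathbb P^1$ whose local sections are linear maps $\delta:V\to\mathbb C(x)$ such that each $\delta f$ is regular off $D$ and
$$\operatorname{ord}_s\delta f\ge\operatorname{ord}_sf\qquad(f\in V,\ s\in D).$$

Off $D$ we have $E=V^*\otimes\mathcal O$. Near $s\in D$, let $x_s$ be a local coordinate. A basis $f_1,\dots,f_p$ of $V$ with distinct orders at $s$ identifies $E$ with $\bigoplus_a x_s^{\operatorname{ord}_sf_a}\mathcal O$. So $E$ is a vector bundle of rank $p$. Summing the orders gives
$$\deg E=r-(n-1)\tbinom p2.\tag{5}$$

For small $\delta\in H^0(E)$, the space $(1+\delta)V$ has the same orders as $V$ at all points of $D$. Its degree flag is $(1+\delta)V_i$.

Let $U\subset V$ have dimension $u$ and codimension $c=p-u$. Put $E^U=\{\delta\in E:\delta|_U=0\}$. At each $s\in D$ we can choose the basis above so that part of it spans $U$; call such a basis *adapted*. Adapted bases show that $E^U$ is a subbundle of rank $c$ with quotient $E(U)$.

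Let $\rho$ be the number of roots of $\operatorname{Wr}(U)$ off $D$, with multiplicity, and put $Q=\binom p2-\binom u2$. Formula (5), applied to $V$ and to $U$, gives
$$\deg E^U=r-\rho-(n-1)Q.\tag{6}$$

Call $U$ **admissible** if $U\neq V$ and $E^U$ is a sum of line bundles of degrees at least $p-1$. We allow $U=0$. For admissible $U$,
$$h^0(E^U)=\deg E^U+c.\tag{7}$$

### Step 1. Admissible subspaces exist

We use the classical bound on gaps in the splitting type of a bundle with a logarithmic connection, familiar from Bolibrukh's work on the Riemann–Hilbert problem.

The formula $(\nabla\delta)f=d(\delta f)$ defines a connection $\nabla:E\to E\otimes\Omega^1(D)$, and $\deg\Omega^1(D)=n-1$.

Write $E=\bigoplus\mathcal O(h_i)$ with $h_1\ge\dots\ge h_p$. Let $c$ be the first index with $h_c-h_{c+1}>n-1$, or $c=p$ if there is none. Put $E_+=\bigoplus_{i\le c}\mathcal O(h_i)$.

The induced map $E_+\to(E/E_+)\otimes\Omega^1(D)$ is $\mathcal O$-linear, and it vanishes for degree reasons. So $E_+$ is $\nabla$-stable. Off $D$, $\nabla$ is the trivial connection on $V^*\otimes\mathcal O$, so $E_+$ is a constant subbundle there. Hence $E_+=E^U$ for a subspace $U$ of codimension $c\ge 1$.

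By the choice of $c$, we have $\deg E\le ph_c+(n-1)\binom p2$. With (4) and (5), this gives
$$ph_c\ge r-(n-1)p(p-1)\ge p(p-1).$$
So $U$ is admissible.

### Step 2. An admissible subspace is in general position at most marked points

For $s\in D$, number the orders of $V$ at $s$ increasingly. Let $I_s\subseteq\{1,\dots,p\}$ index those attained in $U$, and put
$$q_s=\sum_{a\in I_s}a-\tbinom{u+1}2\ge0 .$$
Thus $q_s=0$ means that $U$ has the $u$ smallest orders.

*Claim: for generic $(V,z)\in O$, every admissible $U$ satisfies $\sum_sq_s\le uc$.*

There are finitely many choices of $u$ and of the sets $I_s$; fix one. It determines $\rho$, the types $\bar{\boldsymbol\lambda}$ of $U$, and the cell $X_{\bar\mu}$ containing $U$. We bound the dimension of the set of tuples $(z,U,g_1,\dots,g_c)$ for which $V=U\oplus\langle g_1,\dots,g_c\rangle$ gives a point of $X^\circ$ and $U$ is admissible with these $I_s$.

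1. The pair $(U,z)$ lies in $X(\bar{\boldsymbol\lambda},\bar\mu)$, which has dimension $n+\rho$.
2. The $g_a$ identify $V$ with $U\oplus\mathbb C^c$. For each $s\in D$, the filtration by order at $s$ becomes a flag in $U\oplus\mathbb C^c$. Flags in position $I_s$ relative to $U$ have codimension $q_s$, and the flag induced on $U$ is already determined. So this flag varies in dimension $Q-q_s$.
3. Two tuples $(g_a)$ giving the same flags at all $s\in D$ differ by an element of $H^0(E^U)$.

By (6) and (7), the dimension of the set of tuples is at most
$$n+\rho+(n+1)Q-\sum q_s+\deg E^U+c=n+r+2Q+c-\sum q_s.$$

For given $U\subset V$, the $g_a$ vary in dimension $pc$. Also $2Q+c-pc=uc$. So the image of this set in $X$ has dimension at most $n+r+uc-\sum q_s$. Since $X$ has pure dimension $n+r$, the claim follows.

Fix a generic $(V,z)\in O$ and an admissible $U$.

### Step 3. We may assume that $(U,z)$ is simple

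There is nothing to do if $U=0$, so let $u\ge1$.

If $V$ has type $(1^{k+c})$ at $s$ and $q_s=0$, then $U$ has type $(1^k)$ at $s$. For $1\le k\le u-2$ we have
$$N_{k+c}(p)-N_k(u)=2\big(p^{2(u-1-k)}-u^{2(u-1-k)}\big)\ge2(p^2-u^2)\ge uc.$$
By Step 2, at most $uc$ points have $q_s>0$. So $\bar{\boldsymbol\lambda}$ contains $\mathbf A_u$.

Since $u<p$, the list $(\bar{\boldsymbol\lambda},\square^\rho)$ is good by induction. By (1), there are simple points $(U',z')\in X(\bar{\boldsymbol\lambda},\bar\mu)$ arbitrarily close to $(U,z)$. We now extend such a $U'$ to a space close to $V$.

Fix an adapted basis at each $s\in D$. Write $s'$ for the corresponding point of $\{z'_1,\dots,z'_n,\infty\}$. Choose an isomorphism $U\to U'$ close to the inclusion $U\subset\mathbb C[x]$. We seek a linear extension $\iota:V\to\mathbb C[x]_{\le d_p}$ such that
$$\operatorname{ord}_{s'}\iota(f)\ge\operatorname{ord}_sf$$
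for each $s\in D$ and each vector $f\notin U$ of the adapted basis at $s$.

This is an inhomogeneous linear system. The number of unknowns minus the number of equations is $\deg E^U+c$. At $(U',z')=(U,z)$, the inclusion is a solution, and the homogeneous solutions form $H^0(E^U)$. By (7) the equations are independent there. So for nearby $(U',z')$ there is a solution $\iota$ close to the inclusion.

The space $V'=\iota(V)$ has the same orders at each $s'$ as $V$ has at $s$. It is close to $V$, so $(V',z')\in O$. Admissibility is the open condition $H^1(E^U(-p))=0$, so $U'$ is admissible in $V'$. Replace $(V,U,z)$ by $(V',U',z')$.

### Step 4. A general deformation fixing $U$ is simple

Complete a basis of $U$ with distinct degrees to such a basis of $V$, by adding $g_1,\dots,g_c$ of increasing degrees. For $1\le i\le p-1$ we then have
$$V_i=U_j\oplus\langle g_1,\dots,g_k\rangle,\qquad j+k=i,$$
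where $j$ and $k$ depend on $i$, and $U_j$ is the degree flag of $U$.

For $\delta\in H^0(E^U)$, put $\tilde g_a=g_a+\delta g_a$ and $W_i=\operatorname{Wr}(U_j,\tilde g_1,\dots,\tilde g_k)$. Fix $t\notin D$. All summands of $E^U$ have degree at least $p-1$, so the affine map
$$\delta\longmapsto\xi=\big(\tilde g_a^{(b)}(t)\big)_{1\le a\le c,\ 0\le b\le p-1}\in\mathbb C^{pc}$$
is onto. Both $W_i(t)$ and $W_i'(t)$ are polynomials in $\xi$. Call $\xi$ *bad* if $W_1\cdots W_{p-1}$ has a multiple root at $t$.

*Case 1: no $\operatorname{Wr}(U_j)$ vanishes at $t$.* If $k=0$, then $W_i(t)$ is a nonzero constant. If $k\ge1$, let $\mathcal D$ be the monic differential operator of order $j$ with kernel $U_j$. It is regular at $t$, and
$$W_i=\operatorname{Wr}(U_j)\operatorname{Wr}(\mathcal D\tilde g_1,\dots,\mathcal D\tilde g_k).$$

The numbers $(\mathcal D\tilde g_a)^{(b)}(t)$, for $1\le a\le k$ and $0\le b\le k$, are independent linear forms in $\xi$. So $W_i(t)$ is a nonzero multiple of a generic determinant, and is irreducible. The highest derivative it involves has order $i-1$. Hence these irreducible polynomials are non-proportional for different $i$.

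Modulo $W_i(t)$, the polynomial $W_i'(t)$ is a nonzero multiple of another generic $k\times k$ determinant, which involves derivatives of order $i$. So $W_i(t)$ does not divide $W_i'(t)$. Therefore the bad $\xi$ have codimension at least 2.

*Case 2: $t$ is one of the finitely many roots of $\prod_{j\le u}\operatorname{Wr}(U_j)$ off $D$.* This root is simple, by Step 3. So the product of the $W_i$ with $k=0$ has at most a simple zero at $t$.

If $k\ge1$, the orders of $U_j$ at $t$ lie in $\{0,\dots,j\}\subseteq\{0,\dots,i-1\}$. Giving $\tilde g_1,\dots,\tilde g_k$ the missing orders in $\{0,\dots,i-1\}$ makes $W_i(t)\ne0$. So each such $W_i(t)$ is a nonzero polynomial in $\xi$, and the bad $\xi$ have codimension at least 1.

Together, the two cases show that the bad pairs $(\delta,t)$ form a set of dimension less than $h^0(E^U)$. So there are arbitrarily small $\delta$ for which $W_1\cdots W_{p-1}$ has no multiple root off $D$. Then $((1+\delta)V,z)$ is a simple point of $O$. This contradiction proves Theorem A. ∎

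## 7. Proof of Theorem B

The dual case follows from the diagram automorphism. By Corollary 5 and (1), it suffices to show that simple points are dense in $X((\nu,\lambda),\mu)$ when $p=3$ and $r=2$. The argument is the classical normal bundle method for plane curves.

Let $(V,z)\in X^\circ$. By (5), $\deg E=-1$. Multiplication by functions, and differentiation along vector fields vanishing on $D$, define a map
$$\mathcal O\oplus T_{\mathbb P^1}(-D)=\mathcal O\oplus\mathcal O(-1)\longrightarrow E.$$

This map is injective on every fibre. Off $D$, the Wronskian has at most simple roots, so the orders of $V$ include 0 and 1. At $s\in D$, the image of the fibre is spanned by $(1,1,1)$ and the vector of the three distinct orders.

The quotient is therefore a line bundle of degree 0. Since $H^1(\mathcal O\oplus\mathcal O(-1))=0$, some $\delta\in H^0(E)$ has nowhere vanishing image in this quotient. Consequently:

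> If $t\notin D$, $\operatorname{Wr}(V)(t)\neq0$, and $f\in V$ has order 2 at $t$, then $(\delta f)(t)\ne0$.

Consider the spaces $(1+\varepsilon\delta)V$, and let $W_i(x,\varepsilon)$ be the Wronskians of their degree flags. At a root $t$ of $y_1y_2$, the orders of $V$ are $0,1,2$. There are two kinds of multiple root.

- If $t$ is a multiple root of $y_1$, then $V_1=\langle f\rangle$ with $f$ of order 2. So $\partial_\varepsilon W_1(t,0)=(\delta f)(t)\ne0$.
- If $t$ is a multiple root of $y_2$, then $V_2=\langle g,f\rangle$ with $g$ and $f$ of orders 1 and 2. So $\partial_\varepsilon W_2(t,0)=-g'(t)(\delta f)(t)\ne0$.

In both cases the curve $W_i=0$ is, near $(t,0)$, the graph of a nonconstant function $\varepsilon=h(x)$. So $y_1$ and $y_2$ are squarefree for small $\varepsilon\ne0$.

They are then also coprime. Indeed, if $y_1$ has a simple root at $t$, the orders of $V_2$ at $t$ are $\{0,1\}$ or $\{1,2\}$, so $y_2$ has order 0 or 2 there. Hence the deformed point is simple. ∎

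## 8. Proof of Theorem C

Let $\mathfrak g$ be any simple Lie algebra, $W$ its Weyl group, and $\omega$ a minuscule weight. Thus $\langle\gamma,\alpha^\vee\rangle\in\{0,\pm1\}$ for all $\gamma\in W\omega$ and all roots $\alpha$. For dominant $\nu$, the module $L(\nu)\otimes L(\omega)$ is the sum of the $L(\mu)$ with $\mu$ dominant and $\mu-\nu\in W\omega$, each occurring once.

**Lemma 6.** *For each such $\mu$, the master function with $\nu$ at 0 and $\omega$ at 1 has a nondegenerate critical point with all coordinates in $(0,1)$.*

*Proof.* We use Stieltjes' electrostatic method. The domain is the order polytope of a minuscule heap, in the sense of Proctor and Stembridge.

Choose a chain $\omega=\gamma_0,\gamma_1,\dots,\gamma_m=\mu-\nu$ in $W\omega$ and simple roots $\beta_a$ with
$$\gamma_a=\gamma_{a-1}-\beta_a,\qquad\langle\gamma_{a-1},\beta_a^\vee\rangle=1.\tag{8}$$
The case $m=0$ is trivial. Otherwise let
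$$\Pi=\{t\in(0,1)^m:\ t_a>t_b\text{ whenever }a<b\text{ and }(\beta_a,\beta_b)\ne0\}.$$
This is a nonempty bounded open set on which $\Phi$ is finite and nonzero. We show that $|\Phi|\to\infty$ at its boundary.

Fix $t\in\Pi$. Let $\eta$ be the least of the numbers $t_a$, $1-t_a$, and $|t_a-t_b|$ for $a\neq b$ with $(\beta_a,\beta_b)\ne0$. Sorting the $t_a$ into decreasing order only exchanges neighbouring orthogonal roots, and such exchanges preserve (8). So we may assume $t_1\ge\dots\ge t_m$.

For $s>0$, split the points $1,t_1,\dots,t_m,0$ into *blocks* by cutting every gap of length at least $s$. Let $K(s)$ be the sum of the exponents in $\Phi$ over all pairs of points in a common block. The distance between two points lies between the largest gap separating them and $m+1$ times that gap. Therefore, uniformly in $t$,
$$\log|\Phi(t)|=-\int_0^{1/(m+1)}K(s)\,\frac{ds}s+O(1).\tag{9}$$

For $s\le1/(m+1)$, the points 0 and 1 lie in different blocks. We compute the contribution to $K(s)$ of a block whose variables are $t_{i+1},\dots,t_j$. All sums below run over these indices.

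*The block contains neither 0 nor 1.* It contributes
$$\sum_b(\gamma_i-\gamma_{b-1},\beta_b)=\sum_b\Big((\gamma_i,\beta_b)-\tfrac12(\beta_b,\beta_b)\Big).$$
Every term is nonpositive because $\gamma_i\in W\omega$.

Suppose the block contains a non-orthogonal pair. Take the first $b$ for which $\beta_b$ is not orthogonal to some earlier root of the block. The earlier roots are mutually orthogonal. None of them equals $\beta_b$, since the $b$-th term would then be positive. Distinct simple roots have nonpositive products, so the $b$-th term is negative.

*The block contains 1.* Then $\gamma_i=\omega$. Including the factors $(t_b-1)^{-(\beta_b,\omega)}$, the contribution is $-\frac12\sum_b(\beta_b,\beta_b)$.

*The block contains 0.* Then $j=m$, and the contribution is
$$\sum_a(\beta_a,\gamma_a-\gamma_m-\nu)=-\sum_a\Big(\tfrac12(\beta_a,\beta_a)+(\beta_a,\mu)\Big).$$
Each summand contributes negatively, because $\mu$ is dominant.

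So the integer $K(s)$ is nonpositive for $s\le1/(m+1)$, and it is at most $-1$ if also $s>\eta$. By (9),
$$\log|\Phi|\ge\log(1/\eta)-O(1).$$
Hence $|\Phi|$ attains a minimum in $\Pi$, and this minimum is a critical point.

By (F1) and (F2), its Bethe vector is a nonzero element of the line $\operatorname{Sing}(L(\nu)\otimes L(\omega))[\mu]$. This line is spanned by a real vector, and the Shapovalov form is positive definite on real vectors. So the Bethe vector has nonzero Shapovalov square. By (F2) the Hessian is nonzero. ∎

We finish with the gluing method of [RV, MV2]. Let $\boldsymbol\lambda$ be complete, fix $\mu$, and choose generic points $b=(b_1,\dots,b_n)$ for $\boldsymbol\lambda$.

For each dominant $\nu$ with $\mu-\nu\in W\omega$, take a critical point $u^0$ for $(\boldsymbol\lambda,\nu)$ at $b$. Take also the critical point $v^0$ of Lemma 6. In the critical point equations for $((\boldsymbol\lambda,\omega),\mu)$, substitute $z=(\varepsilon b,1)$ and $t=(\varepsilon u,v)$. Multiply the equations of the $u$-variables by $\varepsilon$.

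The resulting system is holomorphic near $(u^0,v^0,\varepsilon=0)$. At $\varepsilon=0$ it splits into the two nondegenerate systems solved by $u^0$ and $v^0$. The implicit function theorem gives a nondegenerate critical point for small $\varepsilon\ne0$.

Different choices of $\nu$, or of the orbit of $u^0$, give different orbits. We obtain
$$\sum_\nu M(\boldsymbol\lambda,\nu)=M((\boldsymbol\lambda,\omega),\mu)$$
nondegenerate orbits. By Lemma 1, $(\boldsymbol\lambda,\omega)$ is complete. A list of length one is complete, again by Lemma 1, so the last assertion of Theorem C follows by induction. ∎
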